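\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Sq}{{\square}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ab}{Ab}

\begin{document}

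\title[Fundamental group functors for arbitrary reflections]{Fundamental group functors for\\ arbitrary regular epi-reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Brown--Ellis--Hopf formulae for the higher fundamental groups associated with any regular epi-reflective subcategory of a homological category. The reflector need not preserve any pullbacks, descent is only used to normalise extensions, and projective objects are not required: the $n$th fundamental group of an object is the limit of the Hopf quotients of its $n$-fold extensions. This limit exists in every locally presentable homological category, but it can fail to exist in a complete and cocomplete abelian category.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DA}, Duckerts-Antoine extended Janelidze's categorical fundamental group \cite{Janelidze} to all degrees and described the resulting functors $\pi_n$ by generalised Hopf formulae. The data are a homological category $\Cs$ and a regular epi-reflective subcategory $\Xs$ with reflector $I$. The theory rests on three hypotheses:
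\begin{itemize}
\item[(a)] $I$ preserves pullbacks of split epimorphisms along regular epimorphisms;
\item[(b)] $\Cs$ is descent-exact, i.e.\ its regular epimorphisms are effective for descent;
\item[(c)] $\Cs$ has enough projectives for a suitable class of regular epimorphisms.
\end{itemize}
In the present work we prove the Hopf formulae without any of them. Each of the three is a real restriction. The reflection of groups onto torsion-free metabelian groups violates (a), quasivarieties of groups can violate (b), and categories of sheaves of groups need not have enough regular projectives.

The idea can be seen in the case of abelianisation. Let $f\colon A\to B$ be a surjective group homomorphism with kernel $K$ and kernel pair $\Eq(f)$. The denominator of Hopf's formula is
\[
[K,A]=\{x\in K\mid (1,x)\in[\Eq(f),\Eq(f)]\}.
\]
The right-hand side makes sense for any reflector. Dividing $A$ by it does not change the reflection of $\Eq(f)$, and this has nothing to do with (a). The same is true in every dimension. For an $n$-fold extension $F$ with top vertex $F_n$, let $\Sq F$ be the object of $n$-dimensional cubes of elements of $F_n$ whose edges lie in the kernel pairs of the $n$ arrows leaving $F_n$. The intersection $\Ker^nF$ of the kernels of these arrows embeds in $\Sq F$ at one corner, and we put
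\[
[F]=\Ker\bigl(\Ker^nF\longrightarrow \Sq F\longrightarrow I(\Sq F)\bigr).
\]
For an object $X$, this reduces to the kernel $[X]$ of $X\to I(X)$.

We first show that in a descent-exact homological category \emph{every} regular epi-reflection generates a tower of Galois structures of higher normal extensions, and that $F$ is normalised by dividing $F_n$ by $[F]$ (Theorem~\ref{tower}). The Galois groups of this tower can be read off from $I(\Sq F)$. In this form they, and the Kan extensions $\pi_n$ built from them, make sense without descent. Our main result, Theorem~\ref{hopf}, is that in any homological category and for any regular epi-reflection
\[
\pi_n(B)\cong\lim_F\ \frac{[F_n]\cap\Ker^nF}{[F]},
\]
where $F$ runs through the $n$-fold extensions of $B$, each side existing as soon as the other does. If $B$ has an $n$-fold projective presentation $P$, then
\[
\pi_n(B)\cong\frac{[P_n]\cap\Ker^nP}{[P]}\cong\Ker\bigl(I(\Sq P)\to I(P_n)^{2^n}\bigr).
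\]
Thus \cite[Theorems 3.10 and 3.11]{DA} hold without (a) and (b). As for (c), the limit exists in every complete category that satisfies a solution set condition, and in particular in every locally presentable homological category (Theorem~\ref{existence}). The unconditional existence statement is false: Proposition~\ref{nonexistence} gives a complete and cocomplete abelian category in which $\pi_n$ exists for no $n\geq1$.

We also treat the refined formulae of \cite[Theorem 3.14]{DA}, which concern a reflection followed by a protoadditive one. They too hold without (a) and (b), and protoadditivity is exactly the condition under which the refined denominator is correct for all extensions (Theorem~\ref{refined}). For projective presentations there is a second situation in which it is correct, with no protoadditivity (Theorem~\ref{torsion}). As an application, the fundamental groups relative to torsion-free solvable groups of bounded length are computed in all degrees.

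Let us indicate what is owed to earlier work. The higher Hopf formulae for groups are due to Brown and Ellis \cite{BE}; see also \cite{DIP}, where iterated kernel pairs are used to prove them. The Galois-theoretic proof for Birkhoff subcategories is in \cite{EGV,EverHopf}, and protoadditive reflectors are treated in \cite{DEG,EG}. The object $\Sq F$ is used in \cite{RV} to study higher central extensions. Homology without projectives is defined as a limit in \cite{GV}, for Birkhoff subcategories; see also \cite{EGoeV2}. In degree one, normalisation was studied in \cite{DE} under hypothesis (a), and by Bourn and Rodelo \cite{BR}, who weaken the conditions on the reflector in the Mal'tsev context and in essence show that normalising does not change the Galois groupoid. We claim no novelty for the case $n=1$ of Theorem~\ref{tower}. Recently Culot and Everaert \cite{CE} in degree one, and Afsa and Van der Linden \cite{AV} in all degrees, identified the \v Cech derived functors of a Birkhoff reflector with comonadic homology; the second paper also computes Galois groups directly from kernel pairs. Both papers use projective presentations in semi-abelian categories. To our knowledge, all previous higher Hopf formulae for fundamental groups concern reflectors that satisfy (a).

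\tableofcontents

\section{Galois structures and extensions}

\subsection{Categories with a class of extensions}

We use the relative setting of \cite{DA}, with finite limits added. Throughout, $\Cs$ is a finitely complete pointed protomodular category and $\Ec$ is a class of regular epimorphisms such that:
\begin{itemize}
\item[(E1)] $\Ec$ contains the isomorphisms;
\item[(E2)] $\Ec$ is stable under pullback;
\item[(E3)] $\Ec$ is closed under composition;
\item[(E4)] if $gf\in\Ec$, then $g\in\Ec$;
\item[(E5)] if $a=bf$ and the restriction $\Ker a\to\Ker b$ of $f$ are in $\Ec$, then $f\in\Ec$.
\end{itemize}
The following axiom is assumed only where we say so:
\begin{itemize}
\item[(M)] for $f\colon A\to C$ in $\Ec$, the pullback functor $f^*\colon(\Cs\downarrow_\Ec C)\to(\Cs\downarrow_\Ec A)$ is monadic.
\end{itemize}
Here $(\Cs\downarrow_\Ec C)$ is the full subcategory of $(\Cs\downarrow C)$ on the morphisms in $\Ec$. The regular epimorphisms of a homological category satisfy (E1)--(E5), and they satisfy (M) when the category is descent-exact \cite[Section 2.2]{DA}. This is the main case.

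The axioms imply that $\Ec$ contains the split epimorphisms and is closed under finite products. We use the following properties of $\Cs$ \cite[Chapters 1 and 3]{BB}. A regular epimorphism is the cokernel of its kernel, and a morphism with zero kernel is a monomorphism. The coordinate inclusions into a finite product are jointly epimorphic. An object whose diagonal is a kernel is an internal abelian group, and the internal abelian groups form a full subcategory of $\Cs$. Finite limits are described by means of generalised elements.

\begin{lemma}\label{split}
Let $q\colon X\to Y$ be in $\Ec$.
\begin{enumerate}
\item Let $p\colon X\to X'$ and $\bar p\colon Y\to Y'$ be split epimorphisms, and let $q'\colon X'\to Y'$ be such that $(q,q')$ commutes with them and with their sections. Then $\langle p,q\rangle\colon X\to X'\times_{Y'}Y$ and the restriction $\Ker p\to\Ker\bar p$ of $q$ are in $\Ec$.
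\item Let $(e_i)_{i<n}$ and $(\bar e_i)_{i<n}$ be families of commuting idempotents on $X$ and $Y$ with $qe_i=\bar e_iq$. Then the restriction $\bigcap_i\Ker e_i\to\bigcap_i\Ker\bar e_i$ of $q$ is in $\Ec$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $X'\times_{Y'}Y\to Y$ has kernel $\Ker q'$, and $\langle p,q\rangle$ restricts to the split epimorphism $\Ker q\to\Ker q'$. So $\langle p,q\rangle\in\Ec$ by (E5). The morphism $\Ker p\to\Ker\bar p$ is a pullback of it.

(2) Split $e_0$ and $\bar e_0$ and apply (1). The other idempotents restrict to $\Ker e_0$ and $\Ker\bar e_0$, so we can continue by induction.
\end{proof}

\subsection{Higher extensions and presentations}

Let $n=\{0,\dots,n-1\}$ and let $\Ps(n)$ be the poset of its subsets. We write $S\cup i$ and $S\setminus i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. An \emph{$n$-cube} is a functor $F\colon\Ps(n)^{\mathrm{op}}\to\Cs$. It has a \emph{top vertex} $F_n$, a codomain $\Cod^nF=F_\emptyset$, and arrows $f_i\colon F_n\to F_{n\setminus i}$. We put $\Ker^nF=\bigcap_i\Ker f_i$. For $i<n$, the cube $F$ is a morphism of $(n-1)$-cubes
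\[
\delta_iF\colon\delta_i^-F\to\delta_i^+F,\qquad(\delta_i^-F)_S=F_{S\cup i},\quad(\delta_i^+F)_S=F_S\qquad(S\subseteq n\setminus i).
\]
We call $F$ \emph{split} if every $\delta_iF$ has a section. The faces of a split cube are split.

Fix a class $\Pc\subseteq\Ec$ satisfying (E1)--(E3), for instance $\Ec$ itself. The cube $F$ is an \emph{$n$-fold $\Pc$-extension} if for every $S\neq\emptyset$ the \emph{matching morphism}
\[
F_S\to M_SF=\lim_{T\subsetneq S}F_T
\]
is in $\Pc$. These cubes form a category $\Ext^n_\Pc(\Cs)$. An \emph{$n$-fold projective presentation} of $B$ is an $n$-fold $\Pc$-extension $P$ such that $P_\emptyset=B$ and $P_S$ is $\Pc$-projective for $S\neq\emptyset$.

We recall some standard facts from \cite[Sections 2.2 and 2.6]{DA}; see also \cite{EGV,EGoeV1}. Each $\Ext^m_\Pc(\Cs)$ carries a class of morphisms $\Pc^m$, with $\Pc^0=\Pc$, which satisfies (E1)--(E3). Its members are pointwise in $\Pc$, and their pullbacks are computed pointwise. For any $i$, an $(m+1)$-cube $F$ is a $\Pc$-extension if and only if $\delta_iF$ is a morphism of $\Pc$-extensions lying in $\Pc^m$. A morphism of $m$-fold extensions, viewed in any direction as a square of $(m-1)$-fold extensions, is in $\Pc^m$ if and only if its four sides and its comparison to the pullback are in $\Pc^{m-1}$. Finally, $\Ec^m$ satisfies (E4), and it satisfies (M) if $\Ec$ does \cite[Theorem 2.2]{DA}.

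\begin{lemma}\label{lifting}
Let $F$ be an $n$-fold $\Pc$-extension, $G$ an $n$-cube, $D\subseteq\Ps(n)$ a non-empty downward closed subset, and $u\colon G|_D\to F|_D$ a morphism.
\begin{enumerate}
\item If $G_S$ is $\Pc$-projective for all $S\notin D$, then $u$ extends to $G\to F$.
\item If $G$ is a $\Pc$-extension, there are a $\Pc$-extension $H$ with $H|_D=G|_D$ and morphisms $w\colon H\to G$ and $z\colon H\to F$ which restrict on $D$ to $1$ and $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the sets $S\notin D$ one at a time, in order of increasing size. In (1), lift $G_S\to M_SG\to M_SF$ along $F_S\to M_SF$. In (2), put
\[
H_S=(M_SH\times_{M_SG}G_S)\times_{M_SF}F_S.
\]
Its projection to $M_SH$ is a composite of two pullbacks of morphisms in $\Pc$.
\end{proof}

\begin{lemma}\label{splitfaces}
Let $i<n$.
\begin{enumerate}
\item If $P$ is an $n$-fold projective presentation, then $\delta_i^-P$ is split.
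\item For every $n$-fold $\Pc$-extension $F$ there is a morphism $w\colon H\to F$ of $\Pc$-extensions such that $w_\emptyset=1$ and $\delta_i^-H$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cube $Q=\delta_i^-P$ is an extension, and all its vertices are projective. Let $j\neq i$. By Lemma~\ref{lifting}(1), the identity on $\{S\mid j\notin S\}$ extends to a morphism from the cube $S\mapsto Q_{S\setminus j}$ to $Q$. Its components at the sets containing $j$ form a section of $\delta_jQ$.

(2) Let $Q=\delta_i^-F$ and $j\neq i$. Define $Q'$ by taking for $\delta_jQ'$ the first projection $p_0\colon\Eq(\delta_jQ)\to\delta_j^-Q$. The pullback square defining $\Eq(\delta_jQ)$ is a morphism $Q'\to Q$ in $\Pc^{n-1}$. The diagonal is a section of $\delta_jQ'$. Since the construction is functorial, a section of $\delta_kQ$ for $k\neq j$ induces one of $\delta_kQ'$. Applying the construction for each $j\neq i$ in turn gives a morphism $c\colon\tilde Q\to Q$ in $\Pc^{n-1}$ with $\tilde Q$ split. Define $H$ by $\delta_iH=\delta_iF\circ c$, and let $w$ be $c$ on $\delta_i^-H$ and the identity on $\delta_i^+H$.
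\end{proof}

\subsection{Radicals}

From now on $\Xs$ is a full replete reflective subcategory of $\Cs$, with reflector $I$, whose units $\eta_X\colon X\to I(X)$ are in $\Ec$. Nothing else is assumed about it. We write $[X]=\Ker\eta_X$. Every morphism $X\to Y$ maps $[X]$ into $[Y]$, and $X\in\Xs$ if and only if $[X]=0$. In particular, $\Xs$ is closed under subobjects.

\paragraph{The object of cubes} For an $n$-cube $F$, put
\[
\Sq F=\bigl\{(a_T)_{T\subseteq n}\in(F_n)^{2^n}\bigm| f_i(a_T)=f_i(a_{T\cup i})\text{ for all }T\text{ and }i\bigr\}.
\]
Thus $\Sq X=X$ for an object and $\Sq f=\Eq(f)$ for an arrow. Restriction to the sets $T$ with $i\notin T$, respectively $i\in T$, gives two morphisms
\[
d_i^0,d_i^1\colon\Sq F\to\Sq\delta_i^-F.
\]
They have a common section $s_i$, which repeats a family on both faces. Let $\kappa_T\colon\Ker^nF\to\Sq F$ send $x$ to the family with $x$ at $T$ and $0$ elsewhere, and write $\kappa_F=\kappa_n$. The idempotents $s_id_i^0$ commute, and $\kappa_F$ is the intersection of their kernels.

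\begin{definition}
The \emph{radical} of an $n$-cube $F$ is the subobject $[F]=\kappa_F^{-1}[\Sq F]$ of $\Ker^nF$.
\end{definition}

This is functorial in $F$, and it agrees with the previous notation when $n=0$.

\begin{lemma}\label{radical}
Let $F$ be an $n$-cube.
\begin{enumerate}
\item $[F]=\kappa_T^{-1}[\Sq F]$ for every $T\subseteq n$.
\item $[F]\leq[\delta_i^-F]\leq[F_n]$ for every $i<n$.
\item If $\delta_iF$ has a section, then $[F]=[\delta_i^-F]\cap\Ker^nF$. If $F$ is split, then $[F]=[F_n]\cap\Ker^nF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exchanging the two faces in direction $i$ is an automorphism of $\Sq F$, so it preserves $[\Sq F]$. These automorphisms permute the $\kappa_T$ transitively.

(2) The composite $d_i^1\kappa_F$ is the restriction of $\kappa_{\delta_i^-F}$ to $\Ker^nF$. This gives the first inequality, and iterating it gives the second.

(3) Let $t$ be a section and let $e$ be the top component of the endomorphism $t\circ\delta_iF$ of $\delta_i^-F$. Then $f_ie=f_i$, and $e$ vanishes on $\Ker f_i$. Hence there is a morphism $\Sq\delta_i^-F\to\Sq F$ sending $(a_T)$ to the family with $e(a_T)$ at $T$ and $a_T$ at $T\cup i$. For $x\in\Ker^nF$ it sends $\kappa_{\delta_i^-F}(x)$ to $\kappa_F(x)$. Therefore $[\delta_i^-F]\cap\Ker^nF\leq[F]$, and equality holds by (2). The last assertion follows by induction.
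\end{proof}

The next lemma takes the place of all preservation hypotheses on $I$.

\begin{lemma}\label{quotient}
Let $q\colon F_n\to F_n/N$ be in $\Ec$, with kernel $N\leq[F]$. Let $F/N$ be the cube obtained from $F$ by replacing $F_n$ by $F_n/N$. Then $I(\Sq F)\to I(\Sq(F/N))$ is an isomorphism and $q^{-1}[F/N]=[F]$.
\end{lemma}

\begin{proof}
Every $f_i$ factors through $q$, so $F/N$ is a cube and $\Sq F$ is the inverse image of $\Sq(F/N)$ under $q^{2^n}$. Hence $\Sq q\colon\Sq F\to\Sq(F/N)$ is in $\Ec$ and has kernel $N^{2^n}$. By Lemma~\ref{radical}(1), $\eta_{\Sq F}$ vanishes on each coordinate copy of $N$. So it vanishes on $N^{2^n}$ and factors as $\theta\circ\Sq q$. Since $\Sq q$ is an epimorphism, $\theta$ is a reflection of $\Sq(F/N)$ into $\Xs$. This proves the first assertion and shows that $(\Sq q)^{-1}[\Sq(F/N)]=[\Sq F]$. Now pull back along $\kappa_F$, using $\Ker^nF=q^{-1}\Ker^n(F/N)$.
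\end{proof}

\subsection{Higher derived Galois structures}

Consider a category with a class of extensions satisfying (E1)--(E3). A full replete reflective subcategory gives a \emph{closed Galois structure} if the units are extensions and the reflector preserves extensions. An extension is \emph{trivial} if its naturality square for the unit is a pullback. It is \emph{normal} if it is monadic, as in (M), and the first projection of its kernel pair is trivial \cite[Section 2.3]{DA}.

\begin{theorem}\label{tower}
Assume \textup{(M)}. For $n\geq0$, let $\Xs_n$ be the full subcategory of $\Ext^n_\Ec(\Cs)$ on the $F$ with $[F]=0$.
\begin{enumerate}
\item For every $n$-fold $\Ec$-extension $F$, the subobject $[F]$ of $F_n$ is the kernel of a morphism in $\Ec$, and $I_nF=F/[F]$ is the reflection of $F$ into $\Xs_n$. This gives a closed Galois structure $\Gamma_n$ on $(\Ext^n_\Ec(\Cs),\Ec^n)$.
\item For any $i<n$, an $n$-fold $\Ec$-extension $F$ lies in $\Xs_n$ if and only if $\delta_iF$ is a $\Gamma_{n-1}$-normal extension.
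\end{enumerate}
\end{theorem}

\begin{proof}
For $n=0$ we only need $I(\Ec)\subseteq\Ec$, which follows from (E3) and (E4). Let $n\geq1$ and assume the result for $n-1$. Fix $F$ and $i$, and write $f\colon A\to C$ for $f_i$. Put $D=\delta_i^-F$ and $E=\Eq(\delta_iF)$, with projections $p_0,p_1\colon E\to D$. Then $E$ is an $(n-1)$-fold extension with top vertex $\Eq(f)$. We have $\Sq E=\Sq F$, and $\kappa_E(0,x)=\kappa_F(x)$ for $x\in\Ker^nF$. Consequently, inside $\Eq(f)$,
\[
[E]\cap\Ker p_0=0\times[F].
\]
The comparison $E\to D\times_{I_{n-1}D}I_{n-1}E$ induced by $p_0$ is an isomorphism away from the top vertex. At the top vertex it is a morphism
\[
r\colon\Eq(f)\longrightarrow Z=A\times_{A/[D]}\bigl(\Eq(f)/[E]\bigr).
\]
By Lemma~\ref{split}(1), $r$ is in $\Ec$, and its kernel is $0\times[F]$. So $p_0$ is trivial if and only if $[F]=0$. As $\delta_iF$ is monadic, this proves (2).

We now descend $r$ along $f$. Let $z\colon Z\to A$ be the projection, which is in $\Ec$ by (E4). The morphism $1\times r\colon A\times_C\Eq(f)\to A\times_CZ$ is a pullback of $r$. Its kernel consists of the triples $(0,0,x)$ with $x\in[F]$, and $(a,b,c)\mapsto r(a,c)$ vanishes on it. So there is a morphism $\xi\colon A\times_CZ\to Z$ with
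\[
\xi(a,r(b,c))=r(a,c).
\]
The identities
\[
z\xi(a,y)=a,\qquad\xi(z(y),y)=y,\qquad\xi(a,\xi(b,y))=\xi(a,y)
\]
hold when $y$ factors through $r$. They therefore hold in general, since all pullbacks of $r$ are epimorphisms. Thus $(z,\xi)$ is an algebra for the monad induced by $f^*$, and $r$ is a morphism of algebras from $f^*(f)$ to it. By (M), $r$ is isomorphic to $1\times q\colon A\times_CA\to A\times_CA'$ for some $q\colon A\to A'$ over $C$. Comparing kernels gives $\Ker q=[F]$. Moreover $qp_1$ is the composite of $1\times q$ with a pullback of $f$, so $q\in\Ec$ by (E4).

The cube $I_nF=F/[F]$ is an extension, by (E4) applied to its top matching morphism. It lies in $\Xs_n$ by Lemma~\ref{quotient}. Any morphism from $F$ to an object of $\Xs_n$ vanishes on $[F]$, so it factors uniquely through $I_nF$. The unit $F\to I_nF$ is in $\Ec^n$, because its matching morphisms as an $(n+1)$-cube are those of $I_nF$, some isomorphisms, and $q$. Finally, $I_n(\Ec^n)\subseteq\Ec^n$ by (E3) and (E4) for $\Ec^n$.
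\end{proof}

Property (2) determines the tower inductively. So it is the tower of \cite[Theorem 2.11]{DA} whenever the hypotheses of that theorem hold, and $[F]$ is then the radical denoted there by $[F]_{\Gamma,n}$.

\section{Fundamental group functors}

\subsection{Galois groups}

Let $F$ be an $n$-cube with $n\geq1$. Consider the subobject $\Ks_n(F)=\bigcap_i\Ker I(d_i^0)$ of $I(\Sq F)$. Lemma~\ref{split}(2), applied to $\eta_{\Sq F}$ and the idempotents $s_id_i^0$, shows that $\eta_{\Sq F}\kappa_F$ restricts to a morphism $\Ker^nF\to\Ks_n(F)$ in $\Ec$. Its kernel is $[F]$, so
\[
\Ks_n(F)=\Ker^nF/[F].
\]
This quotient exists even when $[F]$ is not a kernel in $F_n$.

Let $\Gs^i_n(F)$ be the intersection of $\Ks_n(F)$ with $\Ker I(d_i^1)$. Let $\Hs_n(F)$ be its intersection with the kernel of the morphism $I(\Sq F)\to I(F_n)$ induced by evaluation at $T=n$. Taking inverse images in $\Ker^nF$, we find
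\[
\Gs_n^i(F)=\frac{[\delta_i^-F]\cap\Ker^nF}{[F]},\qquad
\Hs_n(F)=\frac{[F_n]\cap\Ker^nF}{[F]}.
\]
We call $\Hs_n(F)$ the \emph{Hopf quotient} of $F$. Finally, put
\[
\Gs_n(F)=\bigcap_i\Gs_n^i(F)=\bigcap_{i}\bigl(\Ker I(d_i^0)\cap\Ker I(d_i^1)\bigr).
\]
We obtain a chain of functors with values in $\Xs$:
\[
\Gs_n\leq\Gs_n^i\leq\Hs_n\leq\Ks_n.
\]

Recall that the \emph{Galois group} $\Gal_\Gamma(p,0)$ of a normal extension $p$ is the intersection of the kernels of the reflections of its two kernel pair projections \cite{Janelidze}.

\begin{proposition}\label{galois}
Assume \textup{(M)} and let $F$ be an $n$-fold $\Ec$-extension. Then, naturally in $F$, we have $\Ker^nI_nF\cong\Ks_n(F)$, and the top vertex of $\Gal_{\Gamma_{n-1}}(\delta_iI_nF,0)$ is isomorphic to $\Gs_n^i(F)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{quotient} with $N=[F]$ to $F$ and to its faces $\delta_j^-F$. It shows that $F\to I_nF$ induces isomorphisms on $\Ks_n$ and $\Gs^i_n$. So we may assume $[F]=0$, and then the first assertion is clear.

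We use the notation of the proof of Theorem~\ref{tower}. Away from the top vertex, $I_{n-1}(p_0)$ and $I_{n-1}(p_1)$ are jointly monomorphic, so the Galois group is concentrated at the top vertex. Since $r$ is invertible, the first projection $\Eq(f)/[E]\to A/[D]$ has kernel $0\times\Ker f$. On this kernel the second projection is $\Ker f\to A/[D]$. The top vertex of the Galois group is therefore $\Ker f\cap[D]=\Ker^nF\cap[D]=\Gs_n^i(F)$.
\end{proof}

\begin{lemma}\label{homotopy}
Let $i<n$.
\begin{enumerate}
\item $\Gs_n^i(F)$ and $\Gs_n(F)$ are internal abelian groups.
\item If $u,v\colon G\to F$ are morphisms of $n$-cubes with $\delta_i^+u=\delta_i^+v$, then $\Gs_n^i(u)=\Gs_n^i(v)$, and hence $\Gs_n(u)=\Gs_n(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_F=[\delta_i^-F]\cap\Ker^nF$ and $V=\Gs^i_n(F)=L_F/[F]$. Let $\lambda\colon L_F\times L_F\to\Sq F$ send $(x,y)$ to the family with $x$ at $n\setminus i$, with $y$ at $n$, and with $0$ elsewhere. By Lemma~\ref{radical}(1), $\eta_{\Sq F}\lambda$ vanishes on $[F]\times[F]$, so it induces a morphism $\phi\colon V\times V\to I(\Sq F)$.

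The kernel of $\phi$ contains the diagonal, because $\lambda(x,x)=s_i\kappa_{\delta_i^-F}(x)$ lies in $[\Sq F]$. It meets $0\times V$ trivially, because $\phi(0,-)$ is the inclusion of $V$. So the first projection $\Ker\phi\to V$ is a monomorphism which is split by the diagonal, and $\Ker\phi$ is the diagonal. The diagonal of any subobject of $V$ is then a kernel as well, which proves (1).

For (2), note that $f_iu_n=f_iv_n$. So there is a morphism $\Sq\delta_i^-G\to\Sq F$ sending $(a_T)$ to the family with $u_n(a_T)$ at $T$ and $v_n(a_T)$ at $T\cup i$. For $x\in L_G$, it sends the element $\kappa_{\delta_i^-G}(x)$ of $[\Sq\delta_i^-G]$ to $\lambda(u_nx,v_nx)$, which therefore lies in $[\Sq F]$. As $\Ker\phi$ is the diagonal, $u_nx$ and $v_nx$ have the same image in $V$.
\end{proof}

\begin{proposition}\label{baer}
Let $u,v\colon G\to F$ be morphisms of $n$-fold $\Pc$-extensions with $u_\emptyset=v_\emptyset$. There is a morphism $w\colon H\to G$ of $\Pc$-extensions with $w_\emptyset=1$ and $\Gs_n(uw)=\Gs_n(vw)$. If $G$ is a projective presentation, then $\Gs_n(u)=\Gs_n(v)$.
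\end{proposition}

\begin{proof}
We prove this for all pairs $u,v$ that agree at the subsets of $k=\{0,\dots,k-1\}$, by descending induction on $k$. The case $k=n$ is trivial and the case $k=0$ is the statement. Let $k<n$, and put
\[
D_1=\{S\mid k\notin S\},\qquad D_2=\{S\mid S\subseteq\{0,\dots,k\}\}.
\]
These sets are downward closed, and $u$ and $v$ agree on their intersection. So $u|_{D_1}$ and $v|_{D_2}$ glue to a morphism on $D_1\cup D_2$. Lemma~\ref{lifting}(2) gives $w\colon H\to G$ and $z\colon H\to F$ such that $z$ agrees with $uw$ on $D_1$ and with $vw$ on $D_2$. By Lemma~\ref{homotopy}(2), $\Gs_n(z)=\Gs_n(uw)$. The induction hypothesis applies to $z$ and $vw$ and gives $w'$ with $\Gs_n(zw')=\Gs_n(vww')$. Then $ww'$ has the required property.

If $G$ is a projective presentation, Lemma~\ref{lifting}(1) lets us take $w=1$ at every step.
\end{proof}

\begin{proposition}\label{vertices}
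Let $F$ be an $n$-cube, $n\geq1$. If $\delta_i^-F$ is split, then $\Gs_n^i(F)=\Hs_n(F)$. If $\delta_i^-F$ is split for every $i$, then
\[
\Gs_n(F)=\Hs_n(F)=\Ker\bigl(\nu_F\colon I(\Sq F)\to I(F_n)^{2^n}\bigr),
\]
where $\nu_F$ is induced by the $2^n$ evaluations $\Sq F\to F_n$.
\end{proposition}

\begin{proof}
If $\delta_i^-F$ is split, Lemma~\ref{radical}(3) gives $[\delta_i^-F]\cap\Ker^nF=[F_n]\cap\Ker^nF$. This proves the first assertion and the first equality.

We prove the second equality by induction on $n$, together with the claim that $\nu_Q$ is a monomorphism for every split $n$-cube $Q$. The claim is trivial for $0$-cubes. For each $i$,
\[
\nu_F=\bigl\langle\nu_{\delta_i^-F}I(d_i^0),\ \nu_{\delta_i^-F}I(d_i^1)\bigr\rangle.
\]
By induction $\nu_{\delta_i^-F}$ is a monomorphism, so $\Ker\nu_F=\Ker I(d_i^0)\cap\Ker I(d_i^1)$. As this holds for every $i$, we get $\Ker\nu_F=\Gs_n(F)$. If $F$ itself is split, then $\Hs_n(F)=0$ by Lemma~\ref{radical}(3), so $\nu_F$ is a monomorphism.
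\end{proof}

\subsection{The fundamental group functors as Kan extensions}

Let $B\downarrow\Cod^n$ be the comma category of pairs $(h\colon B\to F_\emptyset,F)$ with $F$ in $\Ext^n_\Pc(\Cs)$. We usually omit $h$ from the notation.

\begin{definition}
For $n\geq1$, the \emph{$n$th fundamental group} $\pi_n(B)$, relative to $\Xs$ and $\Pc$, is the limit of $\Gs_n^{n-1}$ over $B\downarrow\Cod^n$, when this limit exists in $\Cs$.
\end{definition}

By Lemma~\ref{homotopy}(1), such a limit is an internal abelian group in $\Xs$, and it is also a limit in the category $\Ab(\Xs)$ of these. If it exists for all $B$, then $\pi_n\colon\Cs\to\Ab(\Xs)$ is the pointwise right Kan extension of $\Gs_n^{n-1}$ along $\Cod^n$. By Proposition~\ref{galois}, this is \cite[Definition 3.7]{DA} under the hypotheses made there.

The extensions of $B$ itself, that is the pairs with $h=1_B$, form a coreflective subcategory of $B\downarrow\Cod^n$; the coreflection is given by pulling back along $h$. So all limits below may equally be taken over the $n$-fold $\Pc$-extensions of $B$.

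\begin{lemma}\label{cones}
Every cone on $\Hs_n$ over $B\downarrow\Cod^n$ factors uniquely through $\Gs_n$. Hence $\Gs_n$, $\Gs_n^i$ and $\Hs_n$ have the same cones.
\end{lemma}

\begin{proof}
Let $l$ be a cone on $\Hs_n$. Given $F$ and $i$, choose $w\colon H\to F$ as in Lemma~\ref{splitfaces}(2). Then $l_F=\Hs_n(w)l_H$, and $\Hs_n(H)=\Gs_n^i(H)$ by Proposition~\ref{vertices}. So $l_F$ factors through $\Gs^i_n(F)$. This holds for each $i$, so $l_F$ factors through $\Gs_n(F)$.
\end{proof}

\begin{theorem}\label{existence}
The fundamental group $\pi_n(B)$ exists in each of the following cases.
\begin{enumerate}
\item $B$ has an $n$-fold projective presentation $P$. In this case $\pi_n(B)\cong\Gs_n(P)$.
\item $\Cs$ is complete, and every object $X$ has a set $W_X$ of morphisms in $\Pc$ with codomain $X$ such that, for each $g\colon Y\to X$ in $\Pc$, some member of $W_X$ factors through $g$.
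\item $\Cs$ is a locally presentable homological category and $\Pc$ is the class of all regular epimorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{cones} we may work with $\Gs_n$.

(1) By Lemma~\ref{lifting}(1), every object $F$ of $B\downarrow\Cod^n$ receives a morphism $u$ from $P$. By Proposition~\ref{baer}, $\Gs_n(u)$ does not depend on the choice of $u$. These morphisms form a cone whose component at $P$ is the identity, and any cone $l$ factors through it by $l_P$ and in no other way.

(2) Fix a choice of finite limits. Let $W$ be the set of extensions $G$ of $B$ in which each matching morphism $G_S\to M_SG$ belongs to $W_{M_SG}$. Every object $F$ of $B\downarrow\Cod^n$ receives a morphism from a member $G$ of $W$. Indeed, construct $G$ one vertex at a time, choosing for $G_S\to M_SG$ a member of $W_{M_SG}$ which factors through the pullback $M_SG\times_{M_SF}F_S\to M_SG$.

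View $W$ as a small full subcategory of $B\downarrow\Cod^n$. It suffices to show that every cone $l$ on $\Gs_n|_W$ extends uniquely. The only possibility is $l_F=\Gs_n(u)l_G$ for $u\colon G\to F$ with $G\in W$. Let $u'\colon G'\to F$ be a second choice. Lemma~\ref{lifting}(2), with $D=\{\emptyset\}$, gives an extension $H$ of $B$ with morphisms $w\colon H\to G$ and $w'\colon H\to G'$. By Proposition~\ref{baer} we may assume that $\Gs_n(uw)=\Gs_n(u'w')$. Precomposing once more, we may also assume that $H\in W$. Then
\[
\Gs_n(u)l_G=\Gs_n(uw)l_H=\Gs_n(u'w')l_H=\Gs_n(u')l_{G'}.
\]
So $l_F$ is well defined, and it is then natural in $F$.

(3) We check the hypothesis of (2), using standard facts from \cite[Chapter 1]{AR}. Given $X$, choose a regular cardinal $\mu$ such that $\Cs$ is locally $\mu$-presentable and $X$ is $\mu$-presentable. Let $g\colon Y\to X$ be a regular epimorphism. Write $Y$ as a $\mu$-filtered colimit of $\mu$-presentable objects $Y_j$, and let $X_j$ be the image of $Y_j\to X$. Since $\mu$-filtered colimits commute with finite limits, $\operatorname{colim}X_j\to X$ is a monomorphism. As $g$ factors through it, it is an isomorphism. Hence $1_X$ factors through some $X_j$, and $Y_j\to X$ is a regular epimorphism. So we can take for $W_X$ a set of representatives of the regular epimorphisms onto $X$ with $\mu$-presentable domain.
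\end{proof}

\subsection{The fundamental group functors as satellites}

The argument of \cite[Section 6]{EGoeV2} and \cite[Section 3.3]{DA} carries over to our setting.

\begin{proposition}\label{satellite}
Suppose that $X\to0$ is in $\Pc$ for every $X$. Then $\Ks_n$ and $\Gs_n$ have the same cones over $B\downarrow\Cod^n$. In particular, under \textup{(M)}, $\pi_n$ is the pointwise right Kan extension of $\Ker^n\circ I_n$ along $\Cod^n$.
\end{proposition}

\begin{proof}
Let $l$ be a cone on $\Ks_n$. Given $F$ and $i$, define $F'$ by $\delta_iF'=(\delta_i^-F\to0)$. Its matching morphisms are identities of $0$, the morphism $F_{\{i\}}\to0$, and the matching morphisms of $\delta_i^-F$. So $F'$ is a $\Pc$-extension. In $B\downarrow\Cod^n$ we have morphisms $F\to F'\leftarrow0$. Hence $l_{F'}=0$, and $l_F$ factors through the kernel of $\Ks_n(F)\to\Ks_n(F')$. By Lemma~\ref{radical}(3), $[F']=[\delta_i^-F]$, so this kernel is $\Gs_n^i(F)$. This holds for every $i$. The last assertion follows from Proposition~\ref{galois}.
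\end{proof}

Together with Theorem~\ref{existence}(3), this shows that the limits by which homology is defined in \cite{GV} exist in every locally presentable semi-abelian category. Examples are the Grothendieck abelian categories and the categories of sheaves of groups on a small site.

\subsection{Hopf formulae}

\paragraph{First formulae} We can now state the main result. It assumes neither (M) nor any preservation property of $I$.

\begin{theorem}\label{hopf}
Let $\Xs$ be any full replete reflective subcategory of $\Cs$ with units in $\Ec$; for instance, any regular epi-reflective subcategory of a homological category. Let $n\geq1$ and let $B$ be an object of $\Cs$.
\begin{enumerate}
\item We have
\[
\pi_n(B)\cong\lim_F\ \frac{[F_n]\cap\Ker^nF}{[F]},
\]
where $F$ runs through the $n$-fold $\Pc$-extensions of $B$. Each side exists if and only if the other does.
\item If $P$ is an $n$-fold projective presentation of $B$, then $\pi_n(B)$ exists and
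\[
\pi_n(B)\cong\frac{[P_n]\cap\Ker^nP}{[P]}=\Ker\bigl(I(\Sq P)\to I(P_n)^{2^n}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{cones}. For (2), combine Theorem~\ref{existence}(1), Lemma~\ref{splitfaces}(1) and Proposition~\ref{vertices}.
\end{proof}

\paragraph{Refined formulae} Let $\Ys\subseteq\Xs$ be a second full replete reflective subcategory of $\Cs$ with units in $\Ec$, and let $J\colon\Xs\to\Ys$ be the restriction of its reflector. We indicate the subcategory by an index, and $I$ still denotes the reflector onto $\Xs$. If $q\colon X\to X/N$ is in $\Ec$, the \emph{closure} of its kernel $N$ is $\overline{N}_X=q^{-1}[X/N]_\Ys$, as in \cite{BG}. Thus $[X]_\Ys=\overline{([X]_\Xs)}_X$. The question is whether
\begin{equation}\label{closure}
[F]_\Ys=\overline{([F]_\Xs)}_{\Ker^nF}.
\end{equation}
When this holds for a projective presentation $P$ of $B$, Theorem~\ref{hopf} gives
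\begin{equation}\label{refinedformula}
\pi_n^\Ys(B)\cong\frac{\overline{([P_n]_\Xs)}_{P_n}\cap\Ker^nP}{\overline{([P]_\Xs)}_{\Ker^nP}}.
\end{equation}
The two sides of \eqref{closure} are the inverse images, under $\Ker^nF\to\Ks_n^\Xs(F)$, of the two sides of
\begin{equation}\label{criterion}
\Ks_n^\Xs(F)\cap[I(\Sq F)]_\Ys=[\Ks_n^\Xs(F)]_\Ys.
\end{equation}
So \eqref{closure} and \eqref{criterion} are equivalent. Recall that $J$ is \emph{protoadditive} if it preserves split short exact sequences \cite{EG}.

\begin{theorem}\label{refined}
Equation \eqref{closure} holds for all $n\geq1$ and all $n$-fold $\Ec$-extensions $F$ if and only if $J$ is protoadditive. In that case \eqref{refinedformula} holds for every projective presentation, and in general $\pi^\Ys_n(B)$ is the limit of the corresponding quotients over all $n$-fold $\Pc$-extensions of $B$.
\end{theorem}

\begin{proof}
Let $p\colon X\to X'$ be a split epimorphism in $\Xs$. By Lemma~\ref{split}(1), $\Ker p\to\Ker J(p)$ is in $\Ec$, and its kernel is $\Ker p\cap[X]_\Ys$. So $J$ is protoadditive if and only if
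\begin{equation}\label{proto}
\Ker p\cap[X]_\Ys=[\Ker p]_\Ys
\end{equation}
for all such $p$. The object $\Ks_n^\Xs(F)$ is obtained from $I(\Sq F)$ by taking the kernels of $n$ commuting idempotents one after another. Hence \eqref{proto} implies \eqref{criterion}. Conversely, for $F=p$ we have $[p]_\Xs=0$, and $[p]_\Ys=\Ker p\cap[X]_\Ys$ by Lemma~\ref{radical}(3). So \eqref{closure} for $F=p$ is \eqref{proto}. The remaining assertions follow from Theorem~\ref{hopf}.
\end{proof}

The next result does not require $J$ to be protoadditive.

\begin{theorem}\label{torsion}
Let $P$ be an $n$-fold projective presentation of $B$ such that $I(P_n)\in\Ys$. Then $\pi_n^\Ys(B)$ is a regular quotient of $\pi_n^\Xs(B)$. If moreover $[[X]_\Ys]_\Ys=[X]_\Ys$ for all $X\in\Xs$, then \eqref{refinedformula} holds and
\[
\pi_n^\Ys(B)\cong J\bigl(\pi_n^\Xs(B)\bigr).
\]
\end{theorem}

\begin{proof}
Put $Y=I(\Sq P)$ and $T=[Y]_\Ys$. By Theorem~\ref{hopf}(2), $\pi_n^\Xs(B)$ is the kernel of $Y\to I(P_n)^{2^n}$. The codomain is in $\Ys$, so $T\leq\pi_n^\Xs(B)$. The reflections of $\Sq P$ and $P_n$ into $\Ys$ are $Y/T$ and $I(P_n)$. So, by the same theorem, $\pi_n^\Ys(B)$ is the kernel of $Y/T\to I(P_n)^{2^n}$. Therefore $\pi_n^\Ys(B)\cong\pi_n^\Xs(B)/T$. Under the additional hypothesis,
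\[
T=[T]_\Ys\leq[\pi_n^\Xs(B)]_\Ys\leq[\Ks_n^\Xs(P)]_\Ys\leq[Y]_\Ys=T.
\]
So all these subobjects are equal, which gives both the isomorphism and \eqref{criterion}.
\end{proof}

\section{Examples}

In this section $\Pc=\Ec$ is the class of all regular epimorphisms.

\subsection{Varieties and torsion theories}

Let $\Cs$ be a semi-abelian variety and $\Vs$ a subvariety. Write $H_{n+1}(B,\Vs)$ for the $n$th Barr--Beck derived functor of the reflector onto $\Vs$, taken with respect to the free algebra comonad. By \cite[Theorem 8.1]{EGV},
\[
H_{n+1}(B,\Vs)\cong([P_n]_\Vs\cap\Ker^nP)/N
\]
for any $n$-fold projective presentation $P$ of $B$, where $P/N$ is the reflection of $P$ into the $n$-fold central extensions. For a subvariety these are the normal extensions, so $N=[P]_\Vs$ by Theorem~\ref{tower}. Hence $\pi_n^\Vs\cong H_{n+1}(-,\Vs)$.

\begin{corollary}\label{variety}
Let $\Ys$ be any regular epi-reflective subcategory of a semi-abelian variety, and let $\Vs$ be the variety generated by $\Ys$. Then $\pi_n^\Ys(B)$ is a quotient of $H_{n+1}(B,\Vs)$. If $\Ys$ is the torsion-free part of a torsion theory in $\Vs$, then $\pi_n^\Ys(B)$ is the reflection of $H_{n+1}(B,\Vs)$ into $\Ys$.
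\end{corollary}

\begin{proof}
As $\Ys$ is closed under subalgebras and products, it contains the free algebras of $\Vs$ and their retracts. So it contains the reflection into $\Vs$ of every projective algebra. The radical of a torsion theory is idempotent. Now apply Theorem~\ref{torsion} with $\Xs=\Vs$.
\end{proof}

\subsection{Groups}

Let $d\geq2$, let $\Vs$ be the variety of solvable groups of derived length at most $d$, and let $\Ys$ consist of its torsion-free members. The reflection of groups onto $\Ys$ is not covered by \cite{DA}. To see this, pull back the split epimorphism $\Zbb\rtimes\Zbb/2\to\Zbb/2$ from the infinite dihedral group along $\Zbb\to\Zbb/2$. The pullback is the Klein bottle group $\Zbb\rtimes\Zbb$, which lies in $\Ys$. The groups $\Zbb\rtimes\Zbb/2$ and $\Zbb/2$ have trivial reflections, so a pullback of the reflected diagram is $\Zbb$. Hence hypothesis (a) fails. The same split epimorphism shows that $\Vs\to\Ys$ is not protoadditive.

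Free solvable groups are torsion-free, so $\Ys$ generates $\Vs$. For $X\in\Vs$, the subgroup $[[X]_\Ys]_\Ys$ is normal in $X$, and the quotient is an extension of two torsion-free groups. So the radical is idempotent, and Corollary~\ref{variety} gives
\[
\pi_n^\Ys(B)\cong H_{n+1}(B,\Vs)/\text{torsion}
\]
for every group $B$ and every $n\geq1$.

These invariants are non-trivial. Take $d=2$ and the presentation $f\colon\Phi\to\Zbb^r$ with $\Phi$ free of rank $r$. Then $\Eq(f)=\Phi'\rtimes\Phi$. Its derived subgroup is $\gamma_3\rtimes\Phi'$, where $\gamma_3=[\Phi',\Phi]$, and its second derived subgroup is $[\gamma_3,\Phi']\rtimes\Phi''$. So $\pi_1^\Vs(\Zbb^r)=\Phi''/[\gamma_3,\Phi']$. By the classical Hopf formula, this is the second integral homology group of $\Phi'/\gamma_3\cong\Lambda^2\Zbb^r$. Thus
\[
\pi_1^\Ys(\Zbb^r)\cong\Lambda^2\Lambda^2\Zbb^r.
\]

\subsection{Topological groups}

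Let $\Cs$ be the category of topological groups and $\Xs$ the subcategory of abelian ones. In \cite{DA}, projective presentations are obtained by restricting $\Pc$ to the homomorphisms with a continuous section. We can use all regular epimorphisms, that is, all open surjections. Let $U$ be the forgetful functor to groups.

\begin{proposition}
For every topological group $B$ and every $n\geq1$, the group $\pi_n(B)$ exists, and $U\pi_n(B)\cong H_{n+1}(UB,\Zbb)$.
\end{proposition}

\begin{proof}
The functor $U$ preserves finite limits and regular epimorphisms, and it commutes with abelianisation. So $U\Gs_n(F)=\Gs_n(UF)$, and there is a canonical cone $c_F\colon H_{n+1}(UB,\Zbb)\cong\pi_n(UB)\to U\Gs_n(F)$.

A surjection from a free group onto a topological group becomes open when the free group is given the initial topology. Arguing vertex by vertex as in Theorem~\ref{existence}(2), we see that every $F$ receives a morphism from an extension $G$ of $B$ such that $UG$ is a projective presentation. For such $G$ the map $c_G$ is bijective. By Lemma~\ref{lifting}(2), any two such extensions receive morphisms from a third. It follows that $c$ is a limit cone in groups. Giving its vertex the initial topology for the maps $c_F$ yields a limit in $\Cs$.
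\end{proof}

\subsection{Abelian groups and modules}

We end with two examples which show that the hypotheses of Theorems~\ref{tower} and~\ref{existence} cannot simply be omitted.

\paragraph{Failure of descent} Let $\Cs$ be the quasivariety of abelian groups with no element of order $4$, which is homological. Let $\Xs$ consist of the groups annihilated by $2$. For the projective presentation $f\colon\Zbb\to\Zbb/2$ we find $[f]=4\Zbb$, and this is not a kernel in $\Zbb$ within $\Cs$. So Theorem~\ref{tower}(1) fails, and $\Cs$ is not descent-exact. Theorem~\ref{hopf} still applies, and it gives $\pi_1(\Zbb/2)=2\Zbb/4\Zbb$.

\paragraph{Failure of existence} The category below is modelled on Freyd's example of an abelian category with large $\Ext$ groups \cite{Freyd}.

\begin{proposition}\label{nonexistence}
There are a complete, cocomplete, locally small abelian category, a Birkhoff subcategory of it, and an object $B$, such that $\pi_n(B)$ exists for no $n\geq1$.
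\end{proposition}

\begin{proof}
Let $k$ be a field. An object of $\Cs$ is a vector space $M$ with operators $x_\alpha$ indexed by the ordinals, such that $x_\alpha x_\beta=0$ for all $\alpha,\beta$ and only a set of the $x_\alpha$ are non-zero. Morphisms are the linear maps that commute with the operators. Small limits and colimits are computed on the underlying spaces, so $\Cs$ has the stated properties. Let $\Xs$ consist of the objects on which all operators vanish, so that $[M]=\sum_\alpha x_\alpha M$, and let $B=k\in\Xs$.

Let $R=k[x]/(x^2)$, and consider $R$-modules with the subvariety defined by $x=0$. There $\pi_n(k)\cong\operatorname{Tor}_n^R(k,k)\cong k$ for every $n\geq1$. Letting $x$ act as $x_\alpha$ gives an exact functor $U_\alpha$ from $\Cs$ to $R$-modules. The surjections $M/x_\alpha M\to M/[M]$ induce natural maps $\Gs_n(U_\alpha F)\to\Gs_n(F)$. Composing these with the limit cone for $R$-modules gives a cone $l^\alpha$ on $\Gs_n$ over $B\downarrow\Cod^n$, with vertex $k$.

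Let $P$ be an $n$-fold projective presentation of the $R$-module $k$. Regard it as an extension in $\Cs$ on which $x_\alpha$ acts as $x$ and the other operators act as zero. Then $l^\alpha_P$ is an isomorphism. For $\beta\neq\alpha$ we have $[U_\beta P_n]=0$, so $\Gs_n(U_\beta P)=0$ and $l_P^\beta=0$. Hence the cones $l^\alpha$ are pairwise distinct. If a limit existed, in $\Cs$ or in $\Xs$, there would be a proper class of morphisms from $k$ to it, which is impossible.
\end{proof}

\end{document}
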